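\documentclass[11pt,a4paper,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Kir}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\LG}{L^1(G)}
\newcommand{\LN}{L^1(N)}
\newcommand{\CG}{C^{\ast}(G)}
\newcommand{\CN}{C^{\ast}(N)}
\newcommand{\CH}{C^{\ast}(H)}
\newcommand{\wh}{\widehat}
\newcommand{\coAd}{\operatorname{Ad}^{\ast}}
\newcommand{\coad}{\operatorname{ad}^{\ast}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

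\begin{document}

\title{A short proof of the closed orbit criterion for
$L^1$-determined ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} Let $G$ be an exponential Lie group and
$N$ a connected, coabelian, nilpotent subgroup. O.~Ungermann proved
that the $L^1$-kernel of an irreducible representation $\pi$ of $G$
is dense in its $C^\ast$-kernel whenever $\pi$ lies over a closed
$G$-orbit in $\wh N$. His proof rests on Poguntke's theorem on
operators of finite rank and on the theory of simple $\LG$-modules.
We give a proof which needs neither. Apart from basic facts of the
orbit method, its ingredients are Dixmier's functional calculus on
$N$, a Neumann series, and the commutativity of convolution on a
vector group.

\section{Introduction}

Let $G$ be an exponential Lie group, i.e., a Lie group for which
$\exp:\fg\to G$ is a diffeomorphism. Throughout, $N$ is a closed,
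connected, nilpotent subgroup containing $[G,G]$. The unitary duals
carry the Jacobson topology, and $k(S)$ is the intersection of the
$C^\ast$-kernels of a set $S$ of representations. If $\omega$ is a
representation of a closed normal subgroup, we put
$(g\cdot\omega)(y)=\omega(g^{-1}yg)$ for $g\in G$. All
representations are unitary, and $\cong$ denotes unitary equivalence.

\begin{defn}
A closed ideal $I$ of $\CG$ is $\LG$-determined if $I\cap\LG$ is
dense in $I$.
\end{defn}

This notion is due to Ungermann~\cite{Ung1}. Every closed ideal of
$\CG$ is an intersection of primitive ideals, see 2.9.7
of~\cite{Dix2}. Hence $\ker_{\CG}\pi$ is $\LG$-determined if and only
if
\begin{equation}\label{eq:criterion}
\ker_{\LG}\pi\subset\ker_{\LG}\rho\quad\text{implies}\quad
\ker_{\CG}\pi\subset\ker_{\CG}\rho
\end{equation}
for all $\rho\in\wh G$.

Boidol~\cite{Boid} found the exponential groups for which all closed
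ideals are $\LG$-determined. For an arbitrary exponential group, the
main result of~\cite{Ung1}, Proposition~4.14, says that
(\ref{eq:criterion}) holds if $\pi\in\wh G$ lies over a closed
$G$-orbit in $\wh N$. The proof given there follows Poguntke's
classification~\cite{Pog2} and describes the simple $\LG$-modules
over an orbit as the characters of a Beurling algebra. It uses
Poguntke's theorem~\cite{Pog1} that irreducible representations of
exponential groups take some $L^1$-function to a projection of rank
one, the description of $G$-prime ideals by Ludwig and
Molitor-Braun~\cite{LudMol}, and the characterization of induced
ideals in~\cite{HauLud}.

We prove the same statement, Theorem~\ref{thm:main} below, without
any of these results. The representations over the orbit in question
are the twists $\chi\otimes\pi$ by characters $\chi$ of $G/N$, and
$\chi\otimes\pi\cong\pi$ if $\chi$ is trivial on a certain subgroup
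$M$. For each $x\in M$ we construct a measure $u$ on $N$ and a measure
$v$ on $xN$ such that $\pi(u)=\pi(v)\neq0$. If $\chi\otimes\pi$
respects this relation, then $\chi(x)=1$. Sections~2 and~3 collect
classical material. The new step is the construction of $u$ and $v$
in Proposition~\ref{prop:relation}.

\section{Functional calculus on the nilpotent subgroup}

We use two classical properties of $N$. Its Haar measure has
polynomial growth~\cite{Jen}, and for $\sigma\in\wh N$ the image
$\sigma(\CN)$ is the algebra of compact operators~\cite{Kir}. The
next lemma is due to Dixmier~\cite{Dix1}, and the one after it to
Boidol, Leptin, Sch\"urmann and Vahle~\cite{BLSV}. We recall the
proofs, since no other analysis on $N$ will be needed.

\begin{lem}\label{lem:calculus}
Let $a=a^\ast\in\mathcal C_c(N)$ and
$\varphi\in\mathcal C_c^\infty(\R)$ with $\varphi(0)=0$. There is a
function $\varphi\{a\}\in\LN$ such that
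$\omega(\varphi\{a\})=\varphi(\omega(a))$ for all representations
$\omega$ of $N$.
\end{lem}

\begin{proof}
Put $a_t=\sum_{j\ge1}(it)^ja^{\ast j}/j!$. As $|e^{itr}-1|\le|tr|$,
the spectral theorem for convolution by $a$ on $L^2(N)$ gives
$\|a_t\|_2\le|t|\,\|a\|_2$. Let $C$ be a compact set containing the
identity and the support of $a$, and let $n$ be the least integer
greater than $6|t|\,\|a\|_1$. The terms with $j\le n$ are supported in
$C^n$, and those with $j>n$ have $L^1$-norm at most $2^{-j}$. So
$\|a_t\|_1\le|C^n|^{1/2}|t|\,\|a\|_2+1$ grows polynomially in $t$.
Write $\varphi(r)=\int\psi(t)e^{itr}\,dt$ with a Schwartz function
$\psi$. Since $\int\psi=0$, we can take
$\varphi\{a\}=\int\psi(t)a_t\,dt$.
\end{proof}

\begin{lem}\label{lem:regular}
Let $\omega,\omega'$ be representations of $N$. If
$\ker_{\LN}\omega'\subset\ker_{\LN}\omega$, then
$\ker_{\CN}\omega'\subset\ker_{\CN}\omega$.
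\end{lem}

\begin{proof}
Otherwise there is $c=c^\ast\in\CN$ with $\omega'(c)=0$ and
$\|\omega(c)\|=1$. Approximating $c$, we find
$a=a^\ast\in\mathcal C_c(N)$ with
$\|\omega'(a)\|<\frac12<\|\omega(a)\|$. Choose $\varphi$ vanishing on
$[-\frac12,\frac12]$ but not on the whole spectrum of $\omega(a)$.
Then $\varphi\{a\}$ is annihilated by $\omega'$ and not by $\omega$.
\end{proof}

\section{Restricting to the stabilizer}\label{sec:stabilizer}

Let $\Kir:\fg^\ast\to\wh G$ be the Kirillov map, and let $\fg_f$ be the
stabilizer of $f\in\fg^\ast$ in $\fg$. The following standard facts
hold for all exponential groups, see Chapters~I and~VI of~\cite{Bern}
and Chapter~1 of~\cite{LepLud}.

\begin{enumerate}
\item[(K1)] The map $\Kir$ is surjective, its fibres are the coadjoint
orbits, and it commutes with automorphisms. If $q\in\fg^\ast$ vanishes
on $[\fg,\fg]$ and $\chi_q(\exp X)=e^{iq(X)}$, then
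$\Kir(f+q)\cong\chi_q\otimes\Kir(f)$.
\item[(K2)] Let $\fh$ be an ideal of codimension one and $H=\exp\fh$.
If $\fg_f\subset\fh$, then $\Kir(f)\cong\ind_H^G\Kir(f|\fh)$.
Otherwise $\Kir(f)|H\cong\Kir(f|\fh)$.
\item[(K3)] If $\fh$ is an ideal and $l\in\fh^\ast$, then the
stabilizer $G_l$ of $l$ in $G$ is connected.
\end{enumerate}

From now on we fix $f\in\fg^\ast$. As in~\cite{Ung1} we put
$\fm=\fg_f+\fn$ and $M=\exp\fm$. Further let
\[
l=f|\fn,\qquad\pi=\Kir(f),\qquad\tau=\Kir(f|\fm),\qquad
\sigma=\Kir(l),
\]
and let $K$ be the stabilizer of $\sigma\in\wh N$ in $G$. The next
lemma is well known, compare Section~4 of~\cite{Ung1} and the proof of
Theorem~2.2 in~\cite{HLM}.

\begin{lem}\label{lem:orbit}\hfill
\begin{enumerate}
\item[(i)] $\ker_{C^\ast(M)}\pi=k(G\cdot\tau)$,
$\;\ker_{\CN}\pi=k(G\cdot\sigma)$, and $\tau|N\cong\sigma$.
\item[(ii)] $G/K$ is a vector group, and $k\cdot\tau\cong\tau$ for all
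$k\in K$.
\item[(iii)] $f+\fm^\bot\subset\coAd(G)f$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Both cases of (K2) give
$\ker_{\CH}\Kir(f)=k(G\cdot\Kir(f|\fh))$. In the first case this is
the usual formula for the restriction of a representation induced from
a normal subgroup. In the second, $G$ fixes the class of
$\Kir(f)|H$. Every subspace containing $\fn$ is an ideal, so we can
descend from $\fg$ to $\fm$ or to $\fn$ in steps of codimension one.
This gives the two kernels. In the descent from $\fm=\fg_f+\fn$ to
$\fn$ the second case occurs at every step, so $\tau|N\cong\sigma$.

(ii) By (K1) we have $K=G_lN$. This group is connected by (K3), so
$G/K$ is a vector group. For $Y\in\fg_l$ we have
$f([Y,\fm])=f([Y,\fg_f])+l([Y,\fn])=0$. Thus the connected group $G_l$
fixes $f|\fm$ and hence $\tau$. So does $N\subset M$.

(iii) Let $q\in\fm^\bot$. Since $\fg_f^\bot=\coad(\fg)f$, we can write
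$q=\coad(Y)f$. As $q$ vanishes on $[\fg,\fg]$, we have $\coad(Y)q=0$
and therefore $\coAd(\exp Y)f=f+q$.
\end{proof}

We realize $\sigma$ as $\tau|N$. We also choose a linear complement
$\fs$ of $\fg_l+\fn$ in $\fg$ and identify $G/K$ with $\fs$. Thus we
have a homomorphism $g\mapsto\dot g$ of $G$ onto $\fs$ with kernel $K$
which sends $\exp s$ to $s$ for $s\in\fs$.

\section{A relation between two cosets}

We work in the Banach algebra of bounded measures on $G$, with norm
$\|\cdot\|_1$ and unit $\delta_e$. For $x\in G$ put
$L^1(xN)=\delta_x\ast\LN$, so that
$L^1(xN)\ast L^1(yN)\subset L^1(xyN)$. Let
$a^g=\delta_{g^{-1}}\ast a\ast\delta_g$. If $a=\delta_x\ast b$ with
$b\in\LN$, then $a^g=\delta_x\ast\delta_n\ast b^g$ where
$n=x^{-1}g^{-1}xg\in N$. Hence $a^g$ lies in $L^1(xN)$ and depends
continuously on $g$.

For a bounded measure $a$ on $M$ we define an operator valued function
on $G$ by
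\[
\wh a(g)=(g\cdot\tau)(a)=\tau(a^g).
\]
This transform turns convolutions into pointwise products, and the
transform of $a^h$ is $g\mapsto\wh a(hg)$. If $a\in L^1(xN)$ with
$x\in M$, then $\wh a$ is norm continuous. By
Lemma~\ref{lem:orbit}(ii), the operators $\wh a(gk)$ and $\wh a(g)$
are unitarily equivalent for $k\in K$. A representation of $M$
annihilates $a$ exactly when it annihilates $a\ast L^1(M)$, so
Lemma~\ref{lem:orbit}(i) shows that
\begin{equation}\label{eq:faithful}
\pi(a)=0\quad\text{if and only if}\quad\wh a=0.
\end{equation}

\begin{lem}\label{lem:projection}
There are $p\in\LN$ and a neighbourhood $V$ of $e$ in $G$ such that
$\wh p(g)$ is an orthogonal projection of rank one for all $g\in VK$.
\end{lem}

\begin{proof}
Let $P$ be an orthogonal projection of rank one in the space of
$\sigma$. Choose $a=a^\ast\in\mathcal C_c(N)$ with
$\|\sigma(a)-P\|<\frac14$. Then $\|\wh a(g)-P\|<\frac14$ for $g$ in a
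neighbourhood $V$ of $e$. For these $g$ the spectrum of $\wh a(g)$
consists of one simple eigenvalue in $[\frac34,\frac54]$ and a subset
of $[-\frac14,\frac14]$. Take $p=\varphi\{a\}$, where $\varphi$ is $1$
on the first interval and $0$ on the second.
\end{proof}

The Baire argument in the next proof is the familiar one for
transformation groups, compare Glimm~\cite{Glimm}.

\begin{lem}\label{lem:cutoff}
Suppose that $G\cdot\sigma$ is locally closed in $\wh N$, and let
$W=WK$ be a neighbourhood of $e$ in $G$. There is $c\in\LN$ such that
$\sigma(c)\neq0$ and $\wh c=0$ outside $W$.
\end{lem}

\begin{proof}
Let $C$ be a compact neighbourhood of $e$ with $C^{-1}C\subset W$. The
set $C\cdot\sigma$ is closed in $\wh N$. Indeed, if
$g_i\cdot\sigma\to\omega$ and $g_i\to g$ in $C$, then
$\|\omega(b)\|\le\lim\|(g_i\cdot\sigma)(b)\|=\|(g\cdot\sigma)(b)\|$
for $b\in\CN$ by 3.3.2 of~\cite{Dix2}. So $\omega$ factors through the
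compact operators $(g\cdot\sigma)(\CN)$, and
$\omega\cong g\cdot\sigma$.

Locally closed subsets of $\wh N$ are Baire spaces, see 3.2.1 and
3.4.13 of~\cite{Dix2}. Countably many translates of $C\cdot\sigma$
cover $G\cdot\sigma$. Hence $C\cdot\sigma$ has an interior point in
$G\cdot\sigma$, and $W\cdot\sigma$ is a neighbourhood of $\sigma$ in
$G\cdot\sigma$. Since $W=WK$, this neighbourhood misses
$S=\{g\cdot\sigma:g\notin W\}$, so that
$k(S)\not\subset\ker_{\CN}\sigma$. Now apply Lemma~\ref{lem:regular}
to $\sigma$ and the direct sum of the representations in $S$.
\end{proof}

We come to the key step. Compressing by a projection of rank one to
obtain scalars is an idea of Leptin and Poguntke~\cite{LepPog,Pog1},
which also underlies Theorem~4.9 of~\cite{Ung1}. Here the projection
comes from $\LN$, and we need it only on a small piece of the orbit.
The Neumann series below is the one from Wiener's lemma, and
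interchanging the two factors of a convolution is a standard device in
the theory of multipliers.

\begin{prop}\label{prop:relation}
Suppose that $G\cdot\sigma$ is locally closed in $\wh N$. For every
$x\in M$ there exist $u\in\LN$ and $v\in L^1(xN)$ such that
$\pi(u)=\pi(v)\neq0$.
\end{prop}

\begin{proof}
Take $p$ and $V$ from Lemma~\ref{lem:projection}. Let $B$ be an open
ball about $0$ in $\fs$, so small that $\exp s\in V$ and
$\|p-p^{\exp s}\|_1<1$ for all $s\in2B$. Then $\wh p(g)$ is a
projection of rank one whenever $\dot g\in2B$.

First we produce two scalar functions on $\fs$. Let $J$ be the
two-sided ideal of all $c\in\LN$ such that $\wh c(g)=0$ for
$\dot g\notin B$, and let $\xi$ be a unit vector in the range of
$\sigma(p)$. We have $\sigma(J)\neq0$ by Lemma~\ref{lem:cutoff}, so
$\sigma(J)\xi$ is dense because $\sigma$ is irreducible. For
$y\in\{e,x\}$ we can therefore choose $c_y\in J$ with
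$\langle\tau(y)\sigma(c_y)\xi,\xi\rangle\neq0$. Put
\[
w_y=p\ast\delta_y\ast c_y\ast p\in L^1(yN).
\]
If $\dot g\in B$, then $\wh{w_y}(g)$ is a scalar multiple of
$\wh p(g)$, and otherwise it is zero. Thus
\[
\wh{w_y}(g)=\lambda_y(\dot g)\,\wh p(g)\quad\text{for all }g\in G,
\qquad\text{where }\lambda_y(\dot g)=\tr\wh{w_y}(g).
\]
The function $\lambda_y$ is well defined on $\fs$ because the trace is
invariant under unitary equivalence. It is continuous because
$\wh{w_y}$ is norm continuous and of rank at most one. It vanishes
outside $B$, and
$\lambda_y(0)=\langle\tau(y)\sigma(c_y)\xi,\xi\rangle\neq0$.

Next we translate $\lambda_y$ while keeping the factor $\wh p$ fixed.
For $s\in2B$ and $h=\exp(-s)$ define
\[
r_s=(\delta_e-p+p^h)^{-1}=\sum_{j\ge0}(p-p^h)^{\ast j},\qquad
w_{y,s}=p\ast(w_y)^h\ast r_s .
\]
Then $s\mapsto w_{y,s}$ is a continuous map from $2B$ to $L^1(yN)$. We
claim that
\begin{equation}\label{eq:translate}
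\wh{w_{y,s}}(g)=\lambda_y(\dot g-s)\,\wh p(g)
\qquad(s\in B,\ g\in G).
\end{equation}
The left side equals
$\lambda_y(\dot g-s)\,\wh p(g)\,\wh p(hg)\,\wh{r_s}(g)$, so we may
assume $\lambda_y(\dot g-s)\neq0$. Then $\dot g\in2B$ and $\wh p(g)$ is
idempotent. Hence
\[
\wh p(g)\,\wh p(hg)=\wh p(g)\bigl(1-\wh p(g)+\wh p(hg)\bigr)
=\wh p(g)\,\wh{r_s}(g)^{-1},
\]
which proves (\ref{eq:translate}).

Finally we average each family against the other scalar function:
\[
u=\int_B\lambda_x(s)\,w_{e,s}\,ds\in\LN,\qquad
v=\int_B\lambda_e(s)\,w_{x,s}\,ds\in L^1(xN).
\]
(If $\fs=0$, integration means evaluation at $0$.) By
(\ref{eq:translate}) and the commutativity of convolution on $\fs$,
\[
\wh u(g)=(\lambda_x\ast\lambda_e)(\dot g)\,\wh p(g)
=(\lambda_e\ast\lambda_x)(\dot g)\,\wh p(g)=\wh v(g).
\]
The Fourier transforms of $\lambda_e$ and $\lambda_x$ are non-zero
analytic functions, so $\lambda_e\ast\lambda_x\neq0$. This convolution
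vanishes outside $2B$, and $\wh p(g)\neq0$ for $\dot g\in2B$. Thus
$\wh u=\wh v\neq0$, and (\ref{eq:faithful}) gives
$\pi(u)=\pi(v)\neq0$.
\end{proof}

\begin{rem}
Much more is known about the range of the transform. By the retract
theorem of Lin, Ludwig and Molitor-Braun~\cite{LLM}, smooth fields of
operator kernels on a suitable open piece of an invariant submanifold
of $\fn^\ast$ come from Schwartz functions on $N$. That result is
proved by a long induction over variable Lie algebras. The averaging
above avoids it, because we never have to realize a prescribed field.
\end{rem}

\section{Representations over a closed orbit}

Let $\rho\in\wh G$ satisfy $\ker_{\LG}\pi\subset\ker_{\LG}\rho$. If $a$
is a bounded measure on $G$ with $\pi(a)=0$, then
$a\ast\LG\subset\ker_{\LG}\rho$. Hence
\begin{equation}\label{eq:measures}
\pi(a)=0\quad\text{implies}\quad\rho(a)=0 .
\end{equation}

\begin{lem}\label{lem:same_orbit}
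Let $\rho=\Kir(f')$ satisfy $\ker_{\LG}\pi\subset\ker_{\LG}\rho$. If
$G\cdot\sigma$ is locally closed and contains $\Kir(f'|\fn)$, then
$\rho\cong\pi$.
\end{lem}

\begin{proof}
Replacing $f'$ by a conjugate, we may assume that $f'=f+q$ with
$q\in\fn^\bot$. Then $\rho\cong\chi_q\otimes\pi$ by (K1). Let $x\in M$
and take $u,v$ from Proposition~\ref{prop:relation}. The character
$\chi_q$ is constant on cosets of $N$, so (\ref{eq:measures}) yields
\[
0=(\chi_q\otimes\pi)(u-v)=\pi(u)-\chi_q(x)\,\pi(v)
=\bigl(1-\chi_q(x)\bigr)\pi(u).
\]
Thus $\chi_q=1$ on $M$, which means $q\in\fm^\bot$. Now
$\rho\cong\pi$ by Lemma~\ref{lem:orbit}(iii).
\end{proof}

We can now prove Ungermann's criterion.

\begin{thm}\label{thm:main}
Let $G$ be an exponential Lie group, $N$ a closed, connected,
coabelian, nilpotent subgroup, and $\pi\in\wh G$. Suppose that
$\ker_{\CN}\pi=k(\Omega)$ for a closed $G$-orbit $\Omega$ in $\wh N$.
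Then every $\rho\in\wh G$ with $\ker_{\LG}\pi\subset\ker_{\LG}\rho$ is
equivalent to $\pi$. In particular $\ker_{\CG}\pi$ is
$\LG$-determined.
\end{thm}

\begin{proof}
Write $\pi=\Kir(f)$ and $\rho=\Kir(f')$. The closed set $\Omega$ is the
hull of $\ker_{\CN}\pi$. By Lemma~\ref{lem:orbit}(i) it contains
$\sigma=\Kir(f|\fn)$, so $\Omega=G\cdot\sigma$. From
(\ref{eq:measures}) we get $\ker_{\LN}\pi\subset\ker_{\LN}\rho$. Hence
\[
k(\Omega)=\ker_{\CN}\pi\subset\ker_{\CN}\rho
\subset\ker_{\CN}\Kir(f'|\fn)
\]
by Lemma~\ref{lem:regular} and by Lemma~\ref{lem:orbit}(i) applied to
$f'$. Since $\Omega$ is closed, it contains $\Kir(f'|\fn)$.
Lemma~\ref{lem:same_orbit} gives $\rho\cong\pi$, and
(\ref{eq:criterion}) follows.
\end{proof}

The method also recovers Corollary~4.13 of~\cite{Ung1}, where the
orbit is arbitrary. For this we quote two further results, which were
not needed above. The $G$-orbits in $\fn^\ast$ are locally closed by a
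theorem of Pukanszky, see Chapter~I of~\cite{Bern}, and the Kirillov
map $\fn^\ast/N\to\wh N$ is a homeomorphism by Brown~\cite{Brown}. So
every $G$-orbit in $\wh N$ is locally closed.

\begin{cor}
Let $\pi,\rho\in\wh G$. If $\ker_{\LG}\pi\subset\ker_{\LG}\rho$ and
$\ker_{\LN}\pi=\ker_{\LN}\rho$, then $\pi\cong\rho$.
\end{cor}

\begin{proof}
Write $\pi=\Kir(f)$ and $\rho=\Kir(f')$. By Lemmas~\ref{lem:regular}
and~\ref{lem:orbit}(i), the orbits of $\Kir(f|\fn)$ and $\Kir(f'|\fn)$
have the same closure. Both are open and dense in it, so they
coincide, and Lemma~\ref{lem:same_orbit} applies.
\end{proof}

\begin{rem}
Sections~5 and~6 of~\cite{Ung1} use the closed orbit criterion only
through its statement, so Theorem~\ref{thm:main} can be substituted
there. Like the original proof, ours does not address representations
lying over the boundary of a non-closed orbit. For methods in that
case see~\cite{Ung2}.
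\end{rem}

\end{document}
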